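# Persistent dynamical density wave order without recoil resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating the pump of a self-organized condensate in a cavity can produce a density wave that oscillates at two frequencies, $\omega_>$ and $\omega_<=\omega_d-\omega_>$. Simulations have suggested that this order persists only if the cavity resolves the atomic recoil. We prove that it is an exponentially attracting state of the mean-field equations for every cavity decay rate, given sufficient detuning, suitable weak modulation and a coupling just above the self-organization threshold. The proof allows an arbitrary finite momentum cutoff and retains the dispersive shift and all counter-rotating terms. It yields an order DW$_{n,1}$ for every odd $n\ge3$, together with its threshold, populations and frequencies. For the equations without a cutoff, we derive an exact sum rule that ties the fast oscillation to the slow one.

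---

A periodically driven many-body system can respond at frequencies that are absent from the drive. Such a response becomes a lasting form of order when dissipation removes the absorbed energy without extinguishing the oscillation. Deciding whether this happens is difficult if a single loss channel has to stabilize many modes. Some modes then relax very slowly, and a long transient can resemble an attractor.

A transversely pumped Bose-Einstein condensate in an optical cavity is a system of this kind [1]. Georges, Cosme, Keßler, Mathey and Hemmerich [2], following Ref. [3], modulated the pump intensity in its checkerboard density wave (DW) phase. Their simulations revealed a two-frequency order, DW$_{3,1}$, and their experiment resolved about one slow cycle of it. They concluded that persistence requires recoil resolution, $\kappa<2\omega_{\rm rec}$, where $\kappa$ is the cavity decay rate.

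A related incommensurate state arises for a shaken pump. Skulte *et al.* traced it to a sum resonance in a three-level model and studied its saturation numerically [4], and we borrow that mechanism. A torus bifurcation has also been reported for a constant pump [5]. These states were studied in good cavities, as reviewed in Ref. [6]. For bad cavities, Jäger *et al.* showed that cavity cooling stabilizes the subharmonic response of the two-level Dicke model [7]. Mayr *et al.* found that higher momentum modes can destabilize even the unmodulated checkerboard, and they described oscillating states with an empty cavity [8].

In this work we show that dynamical DW order does not need recoil resolution. We construct the two-frequency state and prove its stability against all retained modes, however many there are. We know of no earlier proof of this kind at any linewidth.

We set $\hbar=\omega_{\rm rec}=1$ and measure lengths in inverse pump wave numbers. Without noise, the model of Ref. [2] reads

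$$
\begin{aligned}
i\dot\psi&=H\psi,\qquad H=-\nabla^2-|p(t)\cos y+v\cos z|^2,\\
i\dot v&=[\Delta(1-\lambda\mathcal B)-i\kappa]\,v-\lambda\Delta\,p(t)\,\Theta_{1,1}.
\end{aligned}\tag{1}
$$

Here $\|\psi\|=1$, and $p(t)^2=p^2(1+f\cos\omega_dt)$ is the pump depth. The cavity field is $v=-\sqrt{|U_0|}\,\alpha$, where $U_0<0$ is the light shift per photon. The detuning is $\Delta=\omega_c-\omega_p>0$, and the coupling for $N_a$ atoms is $\lambda=N_a|U_0|/\Delta$. Finally, $\mathcal B=\langle\cos^2z\rangle$ and $\Theta_{n,1}=\langle\cos ny\cos z\rangle$.

Let $c_k(y)$ be the even, $2\pi$-periodic eigenfunctions of $h=-\partial_y^2-p^2\cos^2y$, with energies $e_0<e_1<\dots$. A condensate initially at rest stays in the span of the functions $c_k(y)\cos mz$ with $k+m$ even. We project Eq. (1) onto $k,m\le M$, with $M$ odd and arbitrarily large, and disregard the global phase of $\psi$.

For $1/\Delta\to0$ and $\kappa/\Delta\to0$, the cavity follows the atoms instantly. The motion is then Hamiltonian, with energy

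$$
\mathcal E=\min_v\,[\langle H\rangle+|v|^2/\lambda].\tag{2}
$$

The checkerboard appears at a critical coupling $\lambda_c$. The transition is continuous when the Landau coefficient $u$ of Eq. (A2) is positive. Appendix A shows that $u>0$ for all sufficiently large $p$. For large $M$ it also holds throughout $5\le p^2\le48$, which includes the depth used in Ref. [2].

Fix $n=2L+1\ge3$. Two collective modes of the checkerboard will be active. The mode $<$ softens at $\lambda_c$, and the mode $>$ derives from $c_n(y)\cos z$. We call all others spectators. With canonical amplitudes $A_a=\sqrt{I_a}\,e^{-i\phi_a}$, $a\in\{<,>\}$, the normal form of $\mathcal E$ at the sum resonance begins with

$$
\sum_a\Omega_aI_a+\frac12\sum_{a,a'}K_{aa'}I_aI_{a'}+fG\,(e^{-i\omega_dt}A_<^*A_>^*+{\rm c.c.}).\tag{3}
$$

This defines $K_{aa'}$ and $G\ge0$, neither of which depends on $\kappa$ or $\Delta$. We write $K_a=-K_{<a}-K_{>a}$. At finite $\kappa$ and $\Delta$, let $\Omega_j-i\gamma_j$ denote the exact complex mode frequencies of the unmodulated checkerboard. We define

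$$
\tau=\frac{2\kappa}{\Delta^2(1-\lambda\mathcal B_0)^2},\qquad
f_c=\frac{\sqrt{\gamma_<\gamma_>}}{G},\qquad
\nu=\sqrt{f^2/f_c^2-1},
$$

$$
\Gamma=\gamma_<+\gamma_>,\qquad \Sigma=\Omega_<+\Omega_>-\omega_d+\Gamma\nu ,
$$

where $\mathcal B_0$ is the static value of $\mathcal B$. The quantity $\tau$ is the delay of the cavity response.

**Theorem.** *Let $M\ge n$. Let $p$ satisfy $u>0$, and let $\lambda>\lambda_c$ be sufficiently close to $\lambda_c$. Exclude countably many values of $p$ and, for each $p$, of $\lambda$. For any $\kappa_0>0$ and $0<\delta<1$ there is an $R$ such that the following holds for every $\kappa\ge\kappa_0$ and $\Delta\ge R\kappa$.*

*The threshold $f_c$ is positive and of order $\tau$. For every drive with*

$$
(1+\delta)f_c\le f\le\tau^\delta,\qquad \delta f\le\Sigma\le f/\delta,\tag{4}
$$

*the projected equations (1) have an invariant two-torus in the space of states and drive phases. It attracts a neighborhood exponentially, at a rate of order $\tau$. The mean frequencies on the torus obey $\omega_<+\omega_>=\omega_d$, and*

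$$
I_a=\frac{\Sigma\,[1+o(1)]}{\gamma_a\,(K_</\gamma_<+K_>/\gamma_>)},\qquad
\omega_a=\Omega_a+\sum_{a'}K_{aa'}I_{a'}+\gamma_a\nu+o(f).\tag{5}
$$

*The errors are uniform as $R\to\infty$. The cavity field oscillates at both frequencies, and $\Theta_{n,1}$ oscillates at $\omega_>$, with amplitudes of order $\sqrt f$. For each $f$, the motion is quasiperiodic with irrational $\omega_</\omega_d$ for a set of drive frequencies of positive measure.*

We give the central calculation here and supply the remaining steps in the Appendices. Adding damping to Eq. (3) gives the equations of a nondegenerate parametric oscillator with Kerr saturation (see, e.g., Ref. [9]). With $\chi=\phi_<+\phi_>-\omega_dt$, they are

$$
\begin{aligned}
\dot I_a&=-2\gamma_aI_a+2fG\sqrt{I_<I_>}\,\sin\chi,\\
\dot\phi_a&=\Omega_a+\sum_{a'}K_{aa'}I_{a'}+fG\,\frac{\sqrt{I_<I_>}}{I_a}\cos\chi .
\end{aligned}\tag{6}
$$

Constant nonzero populations require $\gamma_<I_<=\gamma_>I_>$ and $\sin\chi=f_c/f$. On the branch $\cos\chi>0$, the condition $\dot\chi=0$ becomes $\sum_aK_aI_a=\Sigma$. This gives Eq. (5).

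Linearization in $(\ln I_<,\ln I_>,\chi)$ yields the characteristic polynomial $x^3+a_2x^2+a_1x+a_0$, with

$$
\begin{aligned}
a_2&=2\Gamma,\qquad a_0=4\nu\gamma_<\gamma_>\Sigma,\\
a_1&=\Gamma^2+\nu^2(\gamma_<-\gamma_>)^2+2\nu\sum_aK_aI_a\gamma_a,\\
a_2a_1-a_0&=2\Gamma\,[\Gamma^2+\nu^2(\gamma_<-\gamma_>)^2]+4\nu\sum_aK_aI_a\gamma_a^2 .
\end{aligned}\tag{7}
$$

By the Routh-Hurwitz criterion, the solution exists and is stable for $\Sigma>0$ whenever

$$
\sum_aK_a/\gamma_a>0,\qquad \sum_aK_a\gamma_a>0.\tag{8}
$$

Appendices A and B show that every mode is damped and that no further resonance interferes. Appendix C proves $G\ne0$ and Eq. (8). Appendix D shows that the solution survives all terms omitted from Eq. (6), which completes the proof.

The threshold has the form

$$
f_c=\frac{\tau\sqrt{\Omega_<\Omega_>}}{|\varrho|}\,[1+o(1)],\tag{9}
$$

where $\varrho$ is independent of $\kappa$ and $\Delta$. Its value at $\lambda_c$ is given by Eq. (C2) and approaches $L^2p$ in a deep pump lattice. At fixed $\Delta/\kappa$, a broader cavity therefore has a *lower* threshold, $f_c\propto1/\kappa$. For $f\gg f_c$, the populations and frequency shifts in Eq. (5) involve the damping only through $\gamma_</\gamma_>$, from which $\kappa$ cancels. The linewidth then only sets the time needed to reach the ordered state.

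Near $\lambda_c$, the coefficient $K_{<<}$ dominates the matrix $K$. Hence $\omega_<$ follows the drive while $\omega_>$ hardly moves. For $p^2=8$ and $n=3$, tabulated Mathieu values bound $\Omega_>$ at threshold by $e_3-e_0+1=11.65$. This corresponds to 41.4 kHz, to be compared with the range of 39 to 41 kHz computed at stronger driving in Ref. [2].

The balance $\gamma_<I_<=\gamma_>I_>$ has an exact counterpart that needs no cutoff and no small parameter. Consider any solution of Eq. (1) with $\kappa>0$ of the form

$$
\psi=e^{-iEt}\Psi(\omega_<t,\omega_>t),\qquad v=\sum_{r,s}v_{rs}\,e^{-i(r\omega_<+s\omega_>)t}.
$$

We assume that it is smooth and periodic in both phases, with incommensurate frequencies adding up to $\omega_d$. Then

$$
\sum_{r,s}(r-s)\,|v_{rs}|^2=0.\tag{10}
$$

To prove this, let $\partial$ be the derivative with respect to the first phase minus that with respect to the second. It annihilates the drive. For $\mathcal H=\langle H\rangle+|v|^2/\lambda$, Eq. (1) therefore gives

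$$
\partial\mathcal H=2\,{\rm Re}\Big[\langle\partial\Psi|(i\partial_t+E)\Psi\rangle+\frac{\partial v^*\,(i\partial_t+i\kappa)v}{\lambda\Delta}\Big].
$$

The left side averages to zero over the torus. In Fourier space $\partial$ is imaginary and $i\partial_t+E$ is real, so only the term containing $\kappa$ survives on the right. This term is a nonzero multiple of the sum in Eq. (10). The argument is unchanged by a trap or by contact interactions.

Equation (10) is a relation of Manley-Rowe type [10]. For weak oscillations, it states that the sideband asymmetries of the emitted light at $\pm\omega_<$ and at $\pm\omega_>$ are equal. Such asymmetries are measurable [11], so the relation offers a test of persistence that does not require a long observation time.

The theorem concerns mean-field dynamics, small excited fractions and local attraction. Its constant $R$ depends on $M$, and we do not prove stability at $M=\infty$ or in the presence of noise. It does not cover the particular strongly driven runs of Ref. [2]. It does show that the decay seen in one such run at large $\kappa$ reflects no general requirement of recoil resolution.

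## Appendix A: The checkerboard state and its modes

Put $f=0$, take $v$ real, and let $b=2pv$ and $g=\lambda p^2/(1-\lambda/2)$. We write $C=\cos y$ and $\mathcal R_m=(h+m^2-e_0)^{-1}$, omitting $c_0$ when $m=0$. We also set

$$
\varphi=\mathcal R_1Cc_0,\qquad \Pi=\langle c_0|C\varphi\rangle,\qquad \mathcal N=\|\varphi\|^2,\qquad \tilde\varphi=C\varphi+\frac{c_0}{4p^2}.
$$

Up to a constant, the perturbation of the pump lattice is $-bC\cos z-(b^2/8p^2)\cos2z$. Fourth-order perturbation theory gives the ground-state energy of $H$, plus $v^2/\lambda$, as

$$
e_0+\tfrac14(g^{-1}-2\Pi)\,b^2+ub^4+O(b^6),\tag{A1}
$$

$$
u=\frac{\Pi\mathcal N}4-\frac{\mathcal N}{32p^2}-\frac14\langle C\varphi|\mathcal R_0|C\varphi\rangle-\frac18\langle\tilde\varphi|\mathcal R_2|\tilde\varphi\rangle.\tag{A2}
$$

Thus $\lambda_c$ is fixed by $2g\Pi=1$. For $u>0$, the checkerboard is a nondegenerate minimum with $b^2\asymp\lambda-\lambda_c$, where $\asymp$ means that the ratio lies between two positive constants. We use this $b$ as a parameter in place of $\lambda$.

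*Sign of $u$.* For $p\to\infty$, both $\Pi$ and $\mathcal N$ tend to 1, and $u\to7/32$.

Now let $M=\infty$ and $5\le p^2\le48$, and put $q=p^2/4$ and $s_0=\langle c_0|C^2|c_0\rangle$. The trial space $\{1,\cos2y\}$ gives $e_0\le2-2q-\sqrt{4+2q^2}$. Since $e_0\ge-p^2s_0$, we get $s_0>0.63$. Gershgorin's bound on the span of $\cos2ky$, $k\ge1$, gives $e_2\ge4-3q$. Hence $e_2-e_0\ge2+\sqrt2$.

We have $\langle Cc_0|h+1-e_0|Cc_0\rangle=1$. The Cauchy-Schwarz inequality then gives $\Pi\ge s_0^2>0.396$ and $\mathcal N\ge\Pi^2/s_0>1/4$. Also $\mathcal N\le\Pi$, because $\mathcal R_1\le1$. Therefore

$$
\frac u{\mathcal N}\ge\frac\Pi4-\frac1{160}-\frac{1-\Pi}{4(2+\sqrt2)}-\frac{1.1^2}{32}>0.01 .
$$

Equation (A2) converges as $M\to\infty$, so $u>0$ for large $M$ as well.

*Frequencies.* Let $|j\rangle$ be the eigenstates of $H$ at the static field $v_0$, with excitation energies $E_j$. The components $\psi_j$, $j\ne0$, are canonical coordinates when $\psi_0$ is chosen positive. Define

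$$
Y=(p\cos y+v_0\cos z)\cos z,\qquad Y_j=\langle j|Y|0\rangle,\qquad \bar\lambda=\frac{\lambda}{1-\lambda\mathcal B_0}.
$$

The quadratic part of Eq. (2) is

$$
\mathcal E_2=\sum_jE_j|\psi_j|^2-\bar\lambda\,(\delta Y)^2,\qquad
\delta Y=\sum_jY_j(\psi_j+\psi_j^*)=\sum_j\eta_j(A_j+A_j^*),
$$

where the last equality defines $\eta_j$. The squared mode frequencies are the eigenvalues of the symmetric matrix $E_j^2\delta_{jj'}-4\bar\lambda\sqrt{E_jE_{j'}}\,Y_jY_{j'}$, which is analytic in $b$. If the $E_j$ are distinct and all $Y_j\ne0$, they are the roots of

$$
S(\Omega^2)\equiv4\bar\lambda\sum_j\frac{E_jY_j^2}{E_j^2-\Omega^2}=1.\tag{A3}
$$

These roots are simple and interlace the poles. The residues of the response of $\delta Y$ give $4\bar\lambda\Omega_j\eta_j^2=1/S'(\Omega_j^2)$. The curvature of Eq. (A1) at its minimum is proportional to $1-S(0)$, so $\Omega_<\asymp b$.

*Damping.* Let $\theta=\kappa/\Delta$ and $\varepsilon=1/\Delta$. The nondegenerate static state continues analytically to small $\theta$. With $D=\Delta(1-\lambda\mathcal B_0)$, the linearized cavity equation gives

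$$
\delta v=\lambda\Delta\,\frac{D+i(\kappa+\partial_t)}{D^2+(\kappa+\partial_t)^2}\,(\delta Y+i\,\delta Y').
$$

Here $Y$ contains ${\rm Re}\,v_0$, and $Y'={\rm Im}\,v_0\cos^2z=O(\theta)$. The atoms feel the potential $-2(Y\,{\rm Re}\,\delta v+Y'\,{\rm Im}\,\delta v)$.

This potential has no terms of first order in $\theta$ or $\varepsilon$, and it has two terms of order $\theta\varepsilon$. One is antisymmetric in $Y$ and $Y'$ and has no diagonal element in the real normal coordinates. The other multiplies $S$ by $1+i\tau\Omega$. As shown in Appendix D, the damping vanishes when $\theta\varepsilon=0$. It follows that

$$
\gamma_j=\frac{\tau\,[1+o(1)]}{2S'(\Omega_j^2)}=2\bar\lambda\tau\,\Omega_j\eta_j^2\,[1+o(1)].\tag{A4}
$$

## Appendix B: Absence of dark modes and further resonances

We need several quantities to be nonzero. Each is analytic in $p>0$, or is a ratio of analytic functions. It therefore suffices to show that each is nonzero for large $p$, since it can then vanish only on a discrete set.

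For large $p$, the functions $c_{2l}$ and $c_{2l+1}$ form a doublet. Their energies, and their shapes in the well at $y=0$, agree to all orders in $1/p$. They approach state $2l$ of the oscillator $-\partial_y^2+p^2y^2$. The standard Mathieu expansion [12] gives

$$
e_{2l}-e_0=4pl-2l^2-l-\frac{\Phi(l)}p+O(p^{-2}),\qquad \Phi(l)=l^3+\tfrac34l^2+\tfrac38l.\tag{B1}
$$

We label basis states by $(l,m)$, since the parity of $m$ selects the member of the doublet. Subscripts on matrix elements refer to the functions $c_k$, and superscripts refer to doublets.

*Matrix elements.* Let $w$ be the product of two eigenfunctions of $-\partial^2+V$ with energies $e$ and $e'$, and let $U=V-(e+e')/2$. Differentiation gives the classical product equation $w''''-(4Uw'+2U'w)'+(e-e')^2w=0$. For periodic $F$, this implies

$$
\int w\,[F''''-4UF''-2U'F'+(e-e')^2F]=0.\tag{B2}
$$

Take $w=c_kc_{k'}$ from doublets $l\ge l'$, and put $d=l-l'$. Let $\sigma\in\{0,1\}$ be the parity of $k-k'$, and let $\mu_r=\int w\cos^\sigma y\,\sin^{2r}y$. Equation (B2) becomes

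$$
(r+\sigma)(2r+1)\,\mu_{r+1}=[2(r^2-d^2)+O(p^{-1})]\,\mu_r+O(p^{-1})\,\mu_{r-1}+O(p^{-2})\,\mu_{r-2},\tag{B3}
$$

where terms with negative indices are absent. For $\sigma=1$ and any $p>0$, $\mu_0=0$ would force all $\mu_r$, and hence $w$, to vanish. Thus $C_{k0}\ne0$ for all odd $k$. In particular, the roots of Eq. (A3) at $b=0$ are analytic in $p$.

The oscillator limit gives $\mu_d\simeq(2p)^{-d}\sqrt{(2l)!/(2l')!}$. Let $W=p^2\sin^2y$. Iterating Eq. (B3) up to $\mu_d$, we obtain for $d\ge1$

$$
C^{ll'}\simeq2(-8p)^{-d}\sqrt{\frac{(2l)!}{(2l')!}},\qquad W^{ll'}\simeq-2d\,p^2\,C^{ll'}.\tag{B4}
$$

On the diagonal, $C^{ll}=1-(4l+1)/(4p)+O(p^{-2})$ and $W^{ll}=O(p)$.

*Every mode is damped.* Fix a small complex disc of values of $b$. Up to constants, the diagonal blocks of $H$ in the index $l$ tend to the projection of $-\partial_z^2-b\cos z$. The blocks are separated by energies of order $p$ and are coupled at order $p^{-|l-l'|}$. By the resolvent expansion, an eigenvector from block $l$ has components $O(p^{-|l-l'|-1})$ in any other block $l'$. Consequently,

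$$
\frac{Y_{(l,m)}}{p\,C^{l0}}\longrightarrow\langle m|\cos z|0\rangle_b\tag{B5}
$$

uniformly on the disc, so the Taylor coefficients in $b$ converge too. The right side refers to eigenstates of the one-dimensional problem.

For $m=0$, the right side is $b+O(b^3)$. For $m\ge1$, put $w_k=\langle m|\cos kz|0\rangle_b=O(b^{|m-k|})$. Equation (B2) with $F=\cos kz$ gives, to leading order in $b$,

$$
(m^2-k^2)^2\,w_k\simeq b\,k(2k+1)\,w_{k+1},\qquad 1\le k<m.
$$

Since $w_m\ne0$ at $b=0$, the coefficient of $b^{m-1}$ in $w_1$ is nonzero. It involves only harmonics up to $m$, so the cutoff does not affect it.

Thus all $Y_j\ne0$ for generic $p$ and small $b>0$. The $E_j$ are distinct by Eq. (B1). Equation (A4) then gives $\gamma_j\asymp\tau$ for every mode.

*The fast mode carries DW$_{n,1}$ order.* At $b=0$, only the states $c_k\cos z$ with odd $k$ enter Eq. (A3), with $E_k=e_k-e_0+1$. For $k\ge3$ and large $p$, the root next to $E_k$ satisfies

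$$
E_k-\Omega\simeq g\,C_{k0}^2=O(p^{-2}).\tag{B6}
$$

The coefficient of $A_>$ in $\Theta_{n,1}$ is a nonzero multiple of

$$
\sum_k\frac{E_kC_{k0}\,\langle c_k|\cos ny|c_0\rangle}{E_k^2-\Omega_>^2}.
$$

The terms with $k\ne n$ vanish as $p\to\infty$. By Eq. (B6), the remaining term is asymptotic to $\langle c_n|\cos ny|c_0\rangle/(2gC_{n0})$. Expand $\cos ny$ in the functions $\cos y\sin^{2r}y$ with $r\le L$. The coefficients have signs $(-1)^r$, and by Eq. (B3) so do the limits of $\mu_r/\mu_0$. The sum therefore has a positive limit.

*No further resonances.* We claim that, for generic $p$ and $b$, the combination $r\Omega_<+s\Omega_>$ with integers $r,s$ never equals

$$
\Omega_j,\qquad \Omega_j+\Omega_{j'},\qquad\text{or}\qquad \Omega_j-\Omega_{j'}\ \ (j\ne j')\tag{B7}
$$

for spectators $j,j'$. We also claim that it vanishes only for $r=s=0$.

The frequency $\Omega_<$ is odd in $b$ with nonzero slope, while all others are even. A relation with $r\ne0$ thus holds only at isolated values of $b$. For $r=0$, it suffices to exclude the relation at $b=0$ for large $p$.

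By Eq. (B6), the frequency of mode $(l,m)\ne(0,1)$ is then the expression (B1) plus $m^2$. Consider $s\Omega_>=\Omega_{(l,m)}\pm\Omega_{(l',m')}$, where we may take $s\ge0$. We allow $\Omega_{(0,0)}=0$ in order to cover the first entry of Eq. (B7). The orders $p$ and $1/p$ require

$$
sL=l\pm l',\qquad s\,\Phi(L)=\Phi(l)\pm\Phi(l').
$$

The function $\Phi$ is strictly convex for $l\ge0$, and $\Phi(0)=0$. Together with the terms of order $p^0$, this leaves only the following cases:

- $s=0$, with identical modes and the minus sign;
- $s=1$, with $\{l,l'\}=\{L,0\}$ and $m^2\pm m'^2=1$;
- $s=2$, with $l=l'=L$ and $m^2+m'^2=2$.

The first case is not in Eq. (B7), and the other two involve an active mode. This proves the claim.

## Appendix C: Parametric coupling and anharmonicity

The normal coordinates are analytic at $b=0$ if we describe the soft mode by its position $Q=(A_<+A_<^*)/\sqrt{2\Omega_<}$ and the conjugate momentum. At $b=0$, both active modes are odd under $z\to z+\pi$. Cubic terms containing only active modes are therefore $O(b)$, and so is the direct force of the drive on these modes.

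*Coupling.* Define $\varrho$, up to a sign, by $G=2\bar\lambda|\eta_<\eta_>\varrho|$. Equations (A4) and (9) then agree. The forced response of the active modes is $O(f)$ uniformly in $b$, because its only small denominator is $\omega_d-\Omega_>\asymp b$. This response enters $\varrho$ through cubic terms of order $b$. Hence $\varrho$ is continuous as $b\to0$, and we evaluate it at $b=0$ and $\omega_d=\Omega_>\equiv\omega$.

Replace each $c_k$ by the corresponding Floquet mode of $h+fW\cos\omega t$. To first order in $f$, this replaces $C_{k0}$ in $\delta Y$ by $C_{k0}+f[T_k(\omega)e^{-i\omega t}+T_k(-\omega)e^{i\omega t}]$, where

$$
T_k(\omega)=\frac{C_{k0}}4+\frac12\sum_i\left[\frac{C_{ki}W_{i0}}{e_0+\omega-e_i}+\frac{W_{ki}C_{i0}}{e_k-\omega-e_i}\right].\tag{C1}
$$

The first term comes from the factor $p(t)$. The linear equations of motion give

$$
\psi_k=2\bar\lambda Y_k\sum_j\eta_j\left[\frac{A_j}{E_k-\Omega_j}+\frac{A_j^*}{E_k+\Omega_j}\right],\qquad Y_k=\frac{p\,C_{k0}}{\sqrt2}.
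$$

Collecting the coefficient of $e^{-i\omega t}A_<^*A_>^*$ in $-\bar\lambda(\delta Y)^2$, we find

$$
\varrho=g\sum_{\Omega\in\{0,\omega\}}\ \sum_{k\ \rm odd}C_{k0}\left[\frac{T_k(\omega)}{E_k-\Omega}+\frac{T_k(-\omega)}{E_k+\Omega}\right].\tag{C2}
$$

For large $p$, Eq. (B1) keeps all denominators in Eq. (C1) away from zero. Thus $T_k=O(p)$ and $T_1=O(1)$. By Eq. (B6), $\varrho=[1+o(1)]\,T_n(\omega)/C_{n0}+O(1)$.

In $T_n(\omega)$, the two terms with denominators close to $\pm1$ add up to

$$
\tfrac12W^{L0}(C^{LL}-C^{00})\,[1+o(1)]\simeq L^2p\,C^{L0}.
$$

By Eq. (B4), an intermediate doublet $0<l<L$ contributes $-pC^{L0}[\,l/(L-l)-(L-l)/l\,]$ at this order. These contributions cancel under $l\to L-l$. All other terms are $O(C^{L0})$. Hence $\varrho\simeq L^2p$, and $G\ne0$ for generic $p$ and small $b$.

*Anharmonicity.* Minimize $\mathcal E$ over all variables except $Q$, which gives a potential $V(Q)=\frac12\Omega_<^2Q^2+V_3Q^3+V_4Q^4+\dots$. Its three critical points near $Q=0$ are the checkerboard, the unordered state and the opposite checkerboard. They lie at $0$, $-Q_0$ and $-2Q_0[1+o(1)]$, with $|Q_0|\asymp b$.

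Factoring $V'$ gives $\Omega_<^2\simeq8V_4Q_0^2$ and $V_3\simeq4V_4Q_0$. In particular, $V_4$ has a positive limit as $b\to0$. The other modes respond statically up to relative corrections $O(\Omega_<^2)$. The usual formula for an anharmonic oscillator therefore gives

$$
K_{<<}\simeq\frac{3V_4}{\Omega_<^2}-\frac{15V_3^2}{2\Omega_<^4}\simeq-\frac{12V_4}{\Omega_<^2}.\tag{C3}
$$

The other entries of $K$ consist of quartic terms and of products of two cubic terms divided by a frequency. Each soft amplitude contributes at most a factor $\Omega_<^{-1/2}$. By Eq. (B7) at $b=0$, a denominator of order $\Omega_<$ occurs only when both cubic terms contain active modes alone. Each is then $O(b)$. It follows that $K_{<>}=O(1/b)$ and $K_{>>}=O(1)$.

Thus $K_<\asymp b^{-2}$ and $K_>=O(1/b)$. The ratio $\gamma_</\gamma_>$ given by Eq. (A4) has a finite positive limit. Equation (8) therefore holds for small $b$.

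## Appendix D: Persistence of the two-frequency state

We now fix $M$, $p$ and $b$, and choose an expansion order $J$ that depends only on $\delta$. Large $R$ makes $\theta$ and $\varepsilon$ small. Since $\tau\asymp\theta\varepsilon$ and $\kappa\ge\kappa_0$, we have $\varepsilon=O(\tau^{1/2})$ and $\Delta=O(1/\tau)$.

*Separation of the cavity field.* We treat $F=fe^{-i\omega_dt}$ as an additional variable. The cavity equation is

$$
i\varepsilon\dot v=(1-\lambda\mathcal B-i\theta)\,v-\lambda p(t)\,\Theta_{1,1}.
$$

Solve it recursively through order $\varepsilon^J$, using the atomic equation to evaluate time derivatives. Call the result $v_J(\psi,F)$. The deviation $\tilde v=v-v_J$ obeys

$$
\dot{\tilde v}=-[\kappa+i\Delta(1-\lambda\mathcal B)]\,\tilde v+O\big((\sqrt f+\varepsilon)\,|\tilde v|\big)+O(\varepsilon^J)\tag{D1}
$$

within a distance $O(\sqrt f)$ of the checkerboard.

The middle term describes the effect of $\tilde v$ on $\dot v_J$. At order $\varepsilon^0$, the function $v_J$ depends on $\psi$ only through $\mathcal B$ and $\Theta_{1,1}$. This effect therefore involves expectation values of commutators of real symmetric matrices. These vanish in the static state, whose wave function is real, which gives the stated bound.

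Inserting $v_J$ into the atomic equation gives an analytic reduced system. Its mode frequencies agree with the exact ones up to $O(\varepsilon^J)$. If either $\theta=0$ or $\varepsilon=0$, it is invariant under $(\psi,F,t)\to(\psi^*,F^*,-t)$. For $\theta=0$ this symmetry is inherited from Eq. (1). For $\varepsilon=0$ it holds because $\mathcal B$, $\Theta_{1,1}$ and ${\rm Re}\,F$ are unchanged by conjugation.

In both cases, the Taylor coefficients of $i\dot\psi_j$ are real. By analyticity, their imaginary parts in general are divisible by $\theta\varepsilon$ and hence are $O(\tau)$.

*Normal form.* We diagonalize the linear part and call the spectator amplitudes $\zeta_j$. Assign the weights $(1,0)$, $(0,1)$ and $(1,1)$ to $A_<$, $A_>$ and $F$, and the opposite weights to their conjugates. Successive polynomial changes of variables remove the following terms through degree $J$:

- in $\dot A_a$, all monomials that are independent of $\zeta$ and differ in weight from $A_a$;
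- in $\dot\zeta_j$, all monomials at most linear in $(\zeta,\zeta^*)$, except $\zeta_j$ times a monomial of weight zero.

The finitely many denominators are bounded away from zero by Appendix B. Each step, including the diagonalization, is analytic in the parameters and has real coefficients when $\theta\varepsilon=0$. The imaginary parts therefore remain $O(\tau)$.

For the moment, omit $\tilde v$ and all terms of degree above $J$. Then $\zeta=0$ is invariant. The monomials of weight zero are generated by $I_<$, $I_>$, $f^2$ and $f\sqrt{I_<I_>}\,e^{\pm i\chi}$. For $I_a\asymp f$, this gives

$$
\frac{d\ln I_a}{dt}=-2\gamma_a+2f\,[G+o(1)]\,\frac{\sqrt{I_<I_>}}{I_a}\,\sin\chi+O(\tau f).\tag{D2}
$$

The equation for $\dot\phi_a$ differs from Eq. (6) by a term $o(f)$ that is even in $\chi$ and by a term $O(\tau f)$. All these terms depend only on $(I_<,I_>,\chi)$. The same bounds hold for their derivatives in $\ln I_a$ and $\chi$.

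Put $\sin\chi=(f_c/f)\,x$. Divide Eq. (D2) by $f_c$, and divide the equation $\dot\chi=0$ by $f$. At leading order, the first two conditions fix $x=1$ and the ratio $I_</I_>$. The third fixes $I_</f$, by Eq. (8). This solution is nondegenerate uniformly in the range (4), including the limit $f_c/f\to0$. The implicit function theorem gives a fixed point that satisfies Eq. (5).

*Uniform stability.* At this fixed point, the Jacobian entries $\partial_\chi\dot\chi$ and $\partial(d\ln I_a/dt)/\partial\ln I_{a'}$ differ from those of Eq. (6) by $o(\tau)$. The other entries differ by $o(f)$. Hence $a_2$, $a_1$ and $a_0$ change by $o(\tau)$, $o(f^2)$ and $o(\tau f^2)$, respectively. Equations (4), (7) and (8) give

$$
a_2\asymp\tau,\qquad a_1\asymp f^2,\qquad a_0\asymp a_2a_1-a_0\asymp\tau f^2,
$$

so the fixed point remains stable.

For small $\tau/f$, the three eigenvalues are separated by distances of order $f$. Their real parts are asymptotic to $-a_0/a_1$ and, twice, $-(a_2a_1-a_0)/(2a_1)$. The eigenvector basis then provides a norm in which the linearized flow contracts at a rate $c_*\tau$, with $c_*>0$ constant. For the remaining values of $\tau/f$, such a norm exists by compactness. In both cases it is uniformly equivalent to the Euclidean norm.

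The linearized spectator equations are diagonal. At the fixed point, ${\rm Im}(FA_<^*A_>^*)=O(\tau f)$. The decay rate of $\zeta_j$ is therefore $\gamma_j+O(\tau f)$, which is positive and of order $\tau$.

*Restoring the omitted terms.* Let $\xi$ be the deviation of $(\ln I_<,\ln I_>,\chi)$ from the fixed point, and put

$$
\phi=\phi_<,\qquad Z=(\xi,\ \zeta/\tau^3,\ \tilde v/\tau^6).
$$

Before this scaling, the coefficients of the exact equations and their derivatives are $O(1/\tau)$. Apart from remainders, the linear couplings are triangular: $\tilde v$ drives $\zeta$, and both drive $\xi$. The scaling reduces these couplings to $O(\tau^2)$. In Eq. (D1), the large imaginary term does not change $|\tilde v|$, and the remaining linear terms contract it at a rate of at least $\kappa_0/2$.

Since $f\le\tau^\delta$ and $\varepsilon=O(\tau^{1/2})$, we can choose $J$ so that the scaled remainders and their first derivatives are $O(\tau^{12})$. On the tube $|Z|\le\tau^{10}$, the flow generated by $\partial_Z\dot Z$ then contracts at a rate $c_*\tau$, after decreasing $c_*$ if necessary. Moreover,

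$$
\dot Z|_{Z=0}=O(\tau^{12}),\qquad \partial_\phi\dot Z,\ \partial_\phi\dot\phi=O(\tau^9),\qquad \partial_Z\dot\phi=O(1/\tau).
$$

The tube is therefore forward invariant. So is the cone $|\delta Z|\le\tau^5|\delta\phi|$. Indeed, on its boundary $|\delta Z|$ decreases at the relative rate $c_*\tau-O(\tau^4)$, while $|\delta\phi|$ changes at a relative rate $O(\tau^4)$.

Evolution over one drive period thus maps graphs $Z(\phi)$ of slope at most $\tau^5$ to graphs of the same kind. It contracts their uniform distance at the rate $c_*\tau-O(\tau^4)$. The unique fixed graph attracts the whole tube and sweeps out the invariant torus.

On this torus $\chi$ is bounded, so $\omega_<+\omega_>=\omega_d$. Equation (5) holds because $|Z|\le\tau^{10}$. The statements about $v$ and $\Theta_{n,1}$ follow from $\eta_a\ne0$, from Appendix B, and from $I_a\asymp f$.

*Incommensurability.* The normal contraction exceeds the tangential rates by an arbitrarily large factor. The torus is therefore $C^k$, jointly with the parameters, for any fixed $k$, and it persists under small perturbations of the equations [13]. Its stroboscopic map is a circle diffeomorphism with rotation number $\omega_</\omega_d$. By Eqs. (5) and (C3), this number is not constant as $\omega_d$ crosses the range (4).

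Herman's theorem [14] applies to any $C^1$ family of $C^3$ circle diffeomorphisms with nonconstant rotation number. It states that the maps are conjugate to irrational rotations for a set of parameters of positive measure. This proves the last assertion of the theorem. ∎
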